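# A short proof that the Batalin–Vilkovisky operator on semidensities is canonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khudaverdian showed that the operator $\sum\partial_{x^i}\partial_{\theta_i}$ on semidensities does not depend on the choice of Darboux coordinates. He used it to construct invariant densities on surfaces of codimension $1|1$. We give elementary proofs of both results, valid for all finite coordinate changes, including those that involve odd constants. The main step uses only the facts that the operator kills functions of the odd coordinates and never produces a term of top degree in them.

## 1. Statements

As in [K1], everything is smooth and defined over an arbitrary Grassmann algebra $\Lambda$ of constants. Coordinate changes, surfaces and volume forms may therefore involve odd constants. Derivatives act from the left, and $(-1)^f$ is the parity sign of $f$.

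Let $E$ be an odd symplectic supermanifold of dimension $n|n$. A chart $z=(x,\theta)$, with $x^i$ even and $\theta_i$ odd, is *Darboux* if the odd Poisson bracket is

$$\{f,g\}=\sum_i\Big(\partial_{x^i}f\,\partial_{\theta_i}g+(-1)^f\,\partial_{\theta_i}f\,\partial_{x^i}g\Big).\tag{1}$$

In such a chart put $\Delta_z=\sum_i\partial_{x^i}\partial_{\theta_i}$. A *semidensity* is locally an expression $\mathbf s=s\,|Dz|^{1/2}$, where

$$|Dz'|^{1/2}=r\,|Dz|^{1/2},\qquad r=\big|\operatorname{Ber}(\partial z'/\partial z)\big|^{1/2}.$$

For an invertible even function $a$, the symbol $|a|$ means whichever of $\pm a$ has positive numerical part.

**Theorem 1** ([K1], (2.9)–(2.10)). *For any two Darboux charts $z,z'$ and any function $f$ on their overlap,*

$$\Delta_z(rf)=r\,\Delta_{z'}f .$$

*Hence $\Delta\mathbf s=(\Delta_z s)\,|Dz|^{1/2}$ is a well-defined operator on semidensities.*

Now let $M\subset E$ be a surface of codimension $1|1$. A *defining pair* consists of an even function $f$ and an odd function $\varphi$ that are part of a chart in which $M=\{f=\varphi=0\}$. The sign of $f$ gives a local coorientation of $M$.

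Assume that $M$ is *nondegenerate*, meaning that the symplectic form restricts to a symplectic form on $M$. Equivalently, $\{f,\varphi\}$ is invertible along $M$. A Darboux chart $z=(x^0,\theta_0,w)$ is *adapted* if $M=\{x^0=\theta_0=0\}$. Then $w$ is a Darboux chart on $M$. Adapted charts exist near every point of $M$. This is taken for granted in [K1], and the Appendix supplies a proof.

A density on surfaces has *rank at most $k$* if its value on a parametrized surface $z(\zeta)$ involves derivatives of $z(\zeta)$ of order at most $k$.

**Theorem 2** (cf. [K1], (3.11), (3.13), (3.14)).

**(a)** *For every semidensity $\mathbf s$ on $E$, the semidensity*

$$\mathcal A(\mathbf s)=(\partial_{\theta_0}s)\big|_M\,|Dw|^{1/2}$$

*on $M$ is the same in all adapted charts with the same coorientation. It changes sign when the coorientation is reversed.*

**(b)** *$\mathcal A(\Delta\mathbf s)=-\Delta_M\mathcal A(\mathbf s)$, where $\Delta_M$ is the operator of Theorem 1 for $M$.*

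**(c)** *For a volume form $d\mathbf v$ on $E$, the expressions*

$$P_0=\mathcal A\big(\Delta\sqrt{d\mathbf v}\big)^2,\qquad P_1=\mathcal A\big(\sqrt{d\mathbf v}\big)\,\mathcal A\big(\Delta\sqrt{d\mathbf v}\big)$$

*are densities of weight $1$ on $M$, even and odd respectively. They depend only on $M$, $d\mathbf v$ and the symplectic structure, and in general they are nonzero.*

**(d)** *$\mathcal A(\mathbf s)$, $P_0$ and $P_1$ have rank at most $2$.*

The sign in (a) is a matter of convention. It disappears if, on both $E$ and $M$, the square root of the Berezinian is given the sign of $\det(\partial x'/\partial x)$, as in [K1, (2.18)]. Theorem 1 holds with either convention.

## 2. Earlier proofs and what is new

The case $f=1$ of Theorem 1, namely $\Delta_z r=0$, goes back to Batalin and Vilkovisky [BV]. It is well known that this case contains the whole difficulty [KV1, B]. There are three main approaches to it.

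1. **Flows.** In [K1] the invariance is checked infinitesimally. To reach all finite transformations, one factors a canonical transformation into three special ones and includes two of them in Hamiltonian flows ([K2]; see [KV2, §4]). Batalin, Bering and Damgaard [BBD, §2.2] also work with one-parameter families of transformations.

2. **Homological algebra.** Ševera [S1] computes the cohomology of multiplication by the symplectic form $\omega$ on differential forms. He identifies this cohomology with semidensities, and obtains $\Delta$ as the differential $d\,(\omega\wedge)^{-1}d$ of a spectral sequence. The identification needs either Manin's description of the Berezinian or the identity $\operatorname{Ber}(\partial z'/\partial z)=\det(\partial x'/\partial x)^2$ [KV2]. This is also the proof in the 2026 review [S2].

3. **Parity.** Cattaneo [C] gives the most elementary proof I know. By formal self-adjointness, the operators of two charts differ by an odd function. Since both square to zero, this function is constant, and it vanishes because it is odd. As he notes, the argument fails when odd constants are allowed. Indeed, $\Delta+\nu$ squares to zero for every odd constant $\nu$. So this proof does not give the theorem in the generality of [K1].

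**What is new** is Step 2 of §3, a direct proof that $\Delta_zr=0$. I have not seen it in the literature. With it, Theorem 1 in full generality follows from the product rule, the change-of-variables rule for divergence, and the inverse function theorem. The proof needs no flows, factorization, cohomology or special formula for the Berezinian. It does not even use self-adjointness or $\Delta^2=0$.

Two ingredients of that step are familiar separately. The vanishing of the top coefficient is the trivial case of the Batalin–Vilkovisky–Schwarz Stokes theorem [Sch]. The mixed coordinates used there are those in which one writes generating functions.

Theorem 2(a) is argued infinitesimally in [K1]. Here it follows from Theorem 1 through one formula, (5), which also gives (d). In [K1], $P_0$ and $P_1$ are assigned rank $4$; part (d) shows that the third and fourth derivatives do not actually occur. For the particular semidensity $\mathcal A(\sqrt{d\mathbf v})$, rank $2$ and an expression through defining equations were already known [KM, K0]. That expression suggested formula (7).

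## 3. Proof of Theorem 1

Write $z=(x,\theta)$ and $z'=(y,\eta)$. The statement is local.

**Step 1: the standard reduction** (cf. [KV1, B]). The coordinate divergence of a vector field $X$ is

$$\operatorname{div}_zX=\sum_i\Big(\partial_{x^i}(Xx^i)-(-1)^X\partial_{\theta_i}(X\theta_i)\Big).$$

Since $|Dz'|=r^2|Dz|$, the usual change-of-variables rule, valid for any two charts on any supermanifold, reads

$$\operatorname{div}_{z'}X=\operatorname{div}_zX+2\,(Xr)/r .$$

Take $X=\{f,\cdot\}$. By (1), its divergence is $2(-1)^f\Delta_zf$ in the chart $z$ and $2(-1)^f\Delta_{z'}f$ in the chart $z'$. Also $\{f,r\}=(-1)^f\{r,f\}$, because $r$ is even. Hence

$$r\,\Delta_{z'}f=r\,\Delta_zf+\{r,f\}.$$

The product rule gives $\Delta_z(rf)=(\Delta_zr)f+r\,\Delta_zf+\{r,f\}$. Therefore

$$\Delta_z(rf)=r\,\Delta_{z'}f+uf,\qquad\text{where } u=\Delta_zr.\tag{2}$$

**Step 2: $u=0$.** For $I\subset\{1,\dots,n\}$, let $\theta_I$ and $\eta_I$ be the corresponding ordered monomials. Expand a function as $g=\sum_I\theta_I\,g_I(x)$, with $\Lambda$-valued coefficients, and let $T(g)$ be the coefficient of $\theta_1\cdots\theta_n$. Since $\Delta_z$ lowers the degree in $\theta$, we have $T\circ\Delta_z=0$.

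Put $f=\eta_I$ in (2) and apply $T$. Since $\Delta_{z'}\eta_I=0$, we get

$$T(u\,\eta_I)=0\qquad\text{for all } I.\tag{3}$$

The matrix $\partial\eta/\partial\theta$ is invertible, being a diagonal block of the invertible supermatrix $\partial z'/\partial z$, whose off-diagonal entries are nilpotent. So $(x,\eta)$ is a chart, by the inverse function theorem [L]. Every function can thus be written as $f=\sum_I\eta_I\,c_I(x)$, and (3) gives

$$T(uf)=\sum_I T(u\,\eta_I)\,c_I(x)=0\qquad\text{for all } f.$$

Taking for $f$ the monomial in $\theta$ complementary to $\theta_I$ gives $u_I=0$. Hence $u=0$, and (2) is the theorem. ∎

## 4. Proof of Theorem 2

### A formula for $\mathcal A$

A defining pair $(h,\varphi)$ lets us restrict any semidensity $\mathbf t$ to $M$. Complete the pair to a chart $(h,\varphi,\zeta)$, write $\mathbf t=t\,|D(h,\varphi,\zeta)|^{1/2}$, and set

$$R_{h,\varphi}\,\mathbf t=t|_M\,|D\zeta|^{1/2}.$$

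This does not depend on $\zeta$, because a change of $\zeta$ has block triangular Jacobian.

Call the pair *normalized* if

$$\{h,h\}=0\ \text{ on } M,\qquad \{h,\varphi\}=1\ \text{ on the hypersurface } h=0.\tag{4}$$

For example, the pair $(x^0,\theta_0)$ of any adapted chart is normalized.

**Lemma.** *For any normalized pair $(h,\varphi)$, and for $\mathcal A$ computed in any adapted chart,*

$$\mathcal A(\mathbf s)=\pm R_{h,\varphi}\,\Delta(h\,\mathbf s).\tag{5}$$

*The sign is $+$ exactly when $h$ and $x^0$ give the same coorientation.*

*Proof.* Since $h$ and $\varphi$ form a defining pair, we can write

$$h=x^0a+\theta_0\,\beta(w),\qquad \varphi=x^0\gamma+\theta_0\,b(w),$$

with $a,b$ even and invertible near $M$. By (1) and (4), $0=\{h,h\}=2a\beta$ on $M$. So $\beta=0$ and $h=x^0a$.

On the hypersurface $x^0=0$, (1) and (4) now give $1=\{h,\varphi\}=a\,b(w)$. In particular, $a$ does not depend on $\theta_0$ there. As $\Delta_z(x^0as)=\partial_{\theta_0}(as)+x^0\Delta_z(as)$, we obtain

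$$\Delta_z(hs)=a\,\partial_{\theta_0}s\quad\text{on } M.$$

Along $M$, the Jacobian of $(h,\varphi,w)$ with respect to $(x^0,\theta_0,w)$ is triangular, with Berezinian $a/b=a^2$. Thus $R_{h,\varphi}\,\Delta(h\mathbf s)=(a/|a|)\,\mathcal A(\mathbf s)$. ∎

### Parts (a), (b) and (c)

**(a)** Fix one normalized pair. By Theorem 1, $R_{h,\varphi}\,\Delta(h\mathbf s)$ does not depend on the adapted chart. So (5) proves (a).

**(b)** We have $\Delta_z=\partial_{x^0}\partial_{\theta_0}+\Delta_w$, and hence $\partial_{\theta_0}\Delta_z=-\Delta_w\partial_{\theta_0}$.

**(c)** A product of two semidensities has weight $1$, and the signs from (a) cancel in $P_0$ and $P_1$. Both $\Delta$ and $\mathcal A$ reverse parity, so $P_0$ is even and $P_1$ is odd. For $\sqrt{d\mathbf v}=(1+x^1\theta_0\theta_1)\,|Dz|^{1/2}$ and $M=\{x^0=\theta_0=0\}$, we get

$$P_0=|Dw|\neq0,\qquad P_1=-x^1\theta_1\,|Dw|\neq0 .$$

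### Part (d)

By (1), the bracket of an odd function with itself vanishes. So for even $f$ and odd $\varphi,\lambda$, the product rule gives

$$\{f-\varphi\lambda,\,f-\varphi\lambda\}=\{f,f\}-2\{f,\varphi\}\lambda+2\varphi\big(\{f,\lambda\}-\{\varphi,\lambda\}\lambda\big).\tag{6}$$

Given any defining pair $(f,\varphi)$, put

$$\lambda=\frac{\{f,f\}}{2\{f,\varphi\}},\qquad g=f-\varphi\lambda,\qquad h=\frac{g}{\{g,\varphi\}}.\tag{7}$$

The last denominator equals $\{f,\varphi\}$ on $M$, so it is invertible near $M$. By (6), $\{g,g\}=0$ on $M$. The product rule then shows that $(h,\varphi)$ satisfies (4).

If a function $p$ vanishes on $M$, then along $M$ the 2-jet of $pq$ depends only on the 2-jet of $p$ and the 1-jet of $q$. Apply this first to $\varphi\cdot\lambda$ and then to $g\cdot\{g,\varphi\}^{-1}$. It shows that along $M$ the 2-jet of $h$ is determined by the 2-jets of $f$ and $\varphi$. By (5), for fixed $\mathbf s$ the same 2-jets determine $\mathcal A(\mathbf s)$.

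Finally, a parametrized surface $z(\zeta)$ is locally a graph, in which one even and one odd ambient coordinate are functions of the others. The two graph equations form a defining pair whose 2-jets are determined by the 2-jet of $z(\zeta)$. So $\mathcal A(\mathbf s)$ has rank at most $2$ for every $\mathbf s$. Taking $\mathbf s=\sqrt{d\mathbf v}$ and $\mathbf s=\Delta\sqrt{d\mathbf v}$ gives the same bound for $P_0$ and $P_1$. ∎

## Appendix. Existence of adapted charts

This is the usual inductive step in Darboux's theorem. We use two standard results. An even vector field transverse to a hypersurface can be straightened by its flow [Sh1]. An odd symplectic supermanifold has Darboux charts [Sh2].

Let $(f,\varphi)$ be a defining pair. The even vector field $Y=-\{\varphi,\cdot\}$ kills $\varphi$, and $Yf=\{f,\varphi\}$ is invertible. Flowing from the hypersurface $f=0$ gives a chart $(t,\varphi,v)$ in which $Y=\partial_t$ and $M=\{t=\varphi=0\}$.

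We have $\{t,\varphi\}=1$. Put $\lambda=\frac12\{t,t\}$. The Jacobi identity gives $\{t,\lambda\}=\{\varphi,\lambda\}=0$. So $h=t-\varphi\lambda$ satisfies $\{h,\varphi\}=1$ and, by (6), $\{h,h\}=0$. The odd vector field $X=\{h,\cdot\}$ therefore satisfies $X\varphi=1$, $X^2=0$ and $[X,Y]=0$.

It follows that $X$ and $Y$ kill the functions $w=v-\varphi\,Xv$. Modulo nilpotents, the Jacobian of $(h,\varphi,w)$ with respect to $(t,\varphi,v)$ is unitriangular. So $(h,\varphi,w)$ is a chart, and in it $Y=\partial_h$ and $X=\partial_\varphi$.

By the Jacobi identity, $X$ and $Y$ also kill the brackets $\{w^a,w^b\}$. These brackets are thus functions of $w$ alone, and they define a nondegenerate odd Poisson bracket in those variables. Choosing Darboux coordinates for it gives an adapted chart with $x^0=h$ and $\theta_0=\varphi$. ∎

## References

- **[B]** K. Bering, *A note on semidensities in antisymplectic geometry*, arXiv:hep-th/0604117.
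- **[BBD]** I. A. Batalin, K. Bering, P. H. Damgaard, *On generalized gauge-fixing in the field-antifield formalism*, arXiv:hep-th/0512131.
- **[BV]** I. A. Batalin, G. A. Vilkovisky, *Closure of the gauge algebra, generalized Lie equations and Feynman rules*, Nucl. Phys. B234 (1984), 106–124.
- **[C]** A. S. Cattaneo, *The canonical BV Laplacian on half-densities*, Rev. Math. Phys. 35 (2023), 2330003; arXiv:2212.00451.
- **[K0]** O. M. Khudaverdian, *Odd invariant semidensity and divergence-like operators on an odd symplectic superspace*, Comm. Math. Phys. 198 (1998), 591–606.
- **[K1]** O. M. Khudaverdian, *Δ-operator on semidensities and integral invariants in the Batalin–Vilkovisky geometry*, arXiv:math/9909117.
- **[K2]** H. M. Khudaverdian, *Semidensities on odd symplectic supermanifolds*, Comm. Math. Phys. 247 (2004), 353–390.
- **[KM]** O. M. Khudaverdian, R. L. Mkrtchian, *Integral invariants of Buttin bracket*, Lett. Math. Phys. 18 (1989), 229–234.
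- **[KV1]** H. M. Khudaverdian, Th. Voronov, *On odd Laplace operators*, Lett. Math. Phys. 62 (2002), 127–142.
- **[KV2]** H. M. Khudaverdian, Th. Voronov, *Differential forms and odd symplectic geometry*, arXiv:math/0606560.
- **[L]** D. A. Leites, *Introduction to the theory of supermanifolds*, Russian Math. Surveys 35:1 (1980), 1–64.
- **[S1]** P. Ševera, *On the origin of the BV operator on odd symplectic supermanifolds*, arXiv:math/0506331.
- **[S2]** P. Ševera, *Forms, half-densities, and the quantum odd symplectic category in the BV formalism*, arXiv:2606.23902.
- **[Sch]** A. Schwarz, *Geometry of Batalin–Vilkovisky quantization*, Comm. Math. Phys. 155 (1993), 249–260.
- **[Sh1]** V. N. Shander, *Vector fields and differential equations on supermanifolds*, Funct. Anal. Appl. 14 (1980), 160–162.
- **[Sh2]** V. N. Shander, *Analogues of the Frobenius and Darboux theorems for supermanifolds*, C. R. Acad. Bulgare Sci. 36 (1983), 309–311.
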